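\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\norm}[1]{\Vert #1 \Vert}

\begin{document}

\title{Scattering of the 2D modified Zakharov-Kuznetsov equation\\ through an $L^6$ decay estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Anjolras on the equation
\[ \partial_t u + \partial_x \left( \Delta u + \tfrac{1}{3} u^3 \right) = 0, \qquad (x,y) \in \R^2, \]
namely that small localized $H^3$ data generate solutions which stay small in $H^3$ and scatter in $H^2$. We combine the usual energy inequality with an $L^{6/5} \to L^6$ estimate, in which the derivative carried by the nonlinearity improves the decay from $t^{-4/9}$ to $t^{-5/9}$. The proof needs no resonance analysis, no Strichartz estimate and no weighted bound on the solution.
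\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns the real-valued solutions of the modified Zakharov-Kuznetsov equation in the plane,
\begin{equation} \label{mZK}
\partial_t u + \partial_x \left( \Delta u + \frac{u^3}{3} \right) = 0, \qquad u(0) = u_0,
\end{equation}
where $\Delta = \partial_x^2 + \partial_y^2$. It is the cubic version of a model for ion-sound waves in a magnetized plasma \cite{ZK}, and a two-dimensional analogue of the modified Korteweg-de Vries equation.

\paragraph{Well-posedness and scattering}
The local theory of \eqref{mZK} was developed in $H^1$ by Biagioni and Linares \cite{BL}, and then in $H^s$ for $s > \frac34$ by Linares and Pastor \cite{LP}, for $s > \frac14$ by Ribaud and Vento \cite{RV}, and for $s = \frac14$ by Kinoshita \cite{Kin}.

For the nonlinearity $\partial_x (u^{k+1})$ with $k \geq 3$, Farah, Linares and Pastor \cite{FLP} obtained small data scattering from $L^{p'} \to L^p$ decay estimates. Their argument requires $k > (3+\sqrt{33})/4 \approx 2.19$, and they left the case $k = 2$ as an open problem. We know of two solutions. Anjolras \cite{Anj} propagates a weighted norm of the profile, using space-time resonances and bi-parameter paraproducts. Correia and Kinoshita \cite{CK} prove scattering in a larger, scale-invariant anisotropic space, using the spaces $U^2$ and $V^2$ together with $L^4$ and bilinear Strichartz estimates. Our purpose is to show that, for the data considered in \cite{Anj}, the elementary method of decay estimates is sufficient.

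Let $S(t) = e^{-t \partial_x \Delta}$ be the linear group, which is unitary on each $H^s$, and let $f(t) = S(-t) u(t)$ be the profile. (The profile of \cite{Anj} is the same function, up to a linear change of coordinates and a constant factor.) The following statement is Theorem 1.1 of \cite{Anj}, with decay rates included.

\begin{Theo} \label{main}
Fix $a \in \left( \frac12, \frac59 \right)$. There are constants $\varepsilon_0, C > 0$ with the following property. If
\[ \varepsilon := \norm{u_0}_{H^3} + \norm{(|x|+|y|) u_0}_{L^2} \leq \varepsilon_0, \]
then \eqref{mZK} has a unique solution $u \in C([0,\infty); H^3)$, and for all $t \geq 0$,
\[ \norm{u(t)}_{H^3} \leq C \varepsilon, \qquad \norm{u(t)}_{L^6} + \norm{u(t)}_{W^{1,\infty}} \leq C \varepsilon (1+t)^{-a}. \]
Moreover, $f(t)$ has a limit $f_\infty$ in $H^2$ as $t \to \infty$, and $\norm{f(t) - f_\infty}_{H^2} \leq C \varepsilon^3 (1+t)^{1-2a}$.
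\end{Theo}

\begin{Rem}
\begin{itemize}
\item The symmetry $(t,x) \mapsto (-t,-x)$ gives the same result for negative times.
\item The weight serves only to place $u_0$ in one space $L^p$ with $p > 1$ close to $1$, see \eqref{weight}. We neither use nor recover the bound on $\norm{(|x|+|y|) f(t)}_{L^2}$ which is the main intermediate step of \cite{Anj}. Nor do we reach the critical regularity of \cite{CK}.
\end{itemize}
\end{Rem}

\paragraph{Outline of the article and main idea of the proof}
Section \ref{sec-kernel} contains the kernel estimates and section \ref{sec-multi} the product estimates. In section \ref{sec-apriori} we state an a priori estimate and deduce theorem \ref{main} from it. Its two halves, an energy estimate and a decay estimate, are proved in sections \ref{sec-energy} and \ref{sec-decay}.

The idea is as follows. In $L^{6/5}$, the cubic term and its derivatives are bounded by $\norm{u}_{L^6}^2 \norm{u}_{H^3}$. A bootstrap on $\norm{u}_{L^6}$ therefore closes if the decay rate in $L^6$ exceeds $\frac12$. The group $S(t)$ maps $L^{6/5}$ to $L^6$ with the rate $\frac49$ only, which is why \cite{FLP} does not cover $k = 2$. But the operator in Duhamel's formula is $\partial_x S(t)$, and it maps $W^{1,6/5}$ to $L^6$ with the rate $\frac59 > \frac12$. The derivative lost in this estimate is supplied by the $H^3$ bound. That bound is in turn propagated by the energy inequality, since $W^{2,6} \subset W^{1,\infty}$.

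The ingredients are classical. The decay method is due to Strauss \cite{Str}, and its coupling with energy estimates to Klainerman and Ponce \cite{KP} and Shatah \cite{Sha}. Ponce and Vega \cite{PV} used the smoothing in the Airy decay estimate to lower the admissible power for the generalized Korteweg-de Vries equation; see also \cite{CW}. Lemma \ref{lem-smooth} is a form of the decay estimates with gain of derivatives of \cite{KPV} and \cite[Lemma 2.3]{LP}, for which we give a direct proof. The bound on the gradient in lemma \ref{lem-free} is a variant of an interpolation argument of \cite{Anj}. Our contribution is the observation that this gain, inserted in the scheme of \cite{FLP} at the level of $H^3$, is enough for the cubic equation.

\section{Kernel estimate} \label{sec-kernel}

Write $z = (x,y)$ and let $\zeta = (\xi,\eta)$ be the dual variable. For $t > 0$ we have $S(t) g = K_t * g$, where $\widehat{K_t}(\zeta) = e^{i t \xi |\zeta|^2}$. The substitution $\xi = \frac12 (\alpha+\beta)$, $\eta = \frac{\sqrt3}{2} (\alpha-\beta)$, as in \cite{GH}, turns $\xi |\zeta|^2$ into $\frac12 (\alpha^3+\beta^3)$. Hence
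\begin{equation} \label{kernel}
K_t(z) = t^{-2/3} K_1(t^{-1/3} z), \qquad
K_1(z) = 12^{-1/6} \Ai \left( \frac{x + \sqrt3 y}{12^{1/3}} \right) \Ai \left( \frac{x - \sqrt3 y}{12^{1/3}} \right),
\end{equation}
where $\Ai(s) = \frac{1}{2\pi} \int_\R e^{i (\lambda^3/3 + s \lambda)} \, d\lambda$ is the Airy function. We use its standard bounds on the real line \cite[\S 9.7]{NIST}:
\begin{equation} \label{airy}
|\Ai(s)| \lesssim (1+|s|)^{-1/4}, \qquad |\Ai'(s)| \lesssim (1+|s|)^{1/4}.
\end{equation}

\begin{Lem} \label{lem-kernel}
For $t > 0$, $4 < r \leq \infty$ and $z, z' \in \R^2$,
\begin{align}
\norm{K_t}_{L^r} &\lesssim_r t^{-\frac23 + \frac{2}{3r}}, \label{Lr} \\
|K_t(z) - K_t(z')| &\lesssim t^{-\frac56} |z-z'|^{\frac12}. \label{holder}
\end{align}
\end{Lem}

\begin{proof}
By scaling we may take $t = 1$. Then \eqref{Lr} holds because $\Ai \in L^r(\R)$. Next, \eqref{airy} shows that $\Ai \cdot |\Ai|$ has a bounded derivative. Since $|b-c|^2 \leq 2 \bigl| \, b|b| - c|c| \, \bigr|$ for real $b, c$, we get $|\Ai(s) - \Ai(s')| \lesssim |s-s'|^{1/2}$. Thus $K_1$ is a product of two bounded, globally $\frac12$-H\"older functions, and \eqref{holder} follows.
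\end{proof}

\begin{Lem} \label{lem-smooth}
For $t > 0$ and $F \in H^1 \cap W^{1,6/5}$,
\[ \norm{\partial_x S(t) F}_{L^6} \lesssim t^{-\frac59} \norm{F}_{W^{1,6/5}}. \]
\end{Lem}

\begin{proof}
For $0 \leq h \leq 1$, set $\delta_h G(x,y) = G(x+h,y) - G(x,y)$. The operator $\delta_h S(t)$ is the convolution with $\delta_h K_t$, so by \eqref{holder} its norm from $L^1$ to $L^\infty$ is $O(t^{-5/6})$. Its norm on $L^2$ is at most $2$. The Riesz-Thorin theorem, with weights $\frac23$ and $\frac13$, gives
\[ \norm{\delta_h S(t)}_{L^{6/5} \to L^6} \lesssim t^{-\frac59} \]
uniformly in $h$. It remains to write, by the fundamental theorem of calculus,
\[ \partial_x S(t) F = \delta_1 S(t) F - \int_0^1 \delta_h S(t) \partial_x F \, dh. \qedhere \]
\end{proof}

\section{Multilinear estimates} \label{sec-multi}

Decay will be measured in the norm
\[ \norm{v}_Y = \norm{v}_{L^6} + \norm{\nabla v}_{L^\infty}. \]
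By Sobolev's embedding in $\R^2$,
\begin{equation} \label{sobolev}
\norm{v}_{L^\infty} \lesssim \norm{v}_Y \lesssim \norm{v}_{W^{2,6}} \lesssim \norm{v}_{H^3}.
\end{equation}
We also need the following case of the Gagliardo-Nirenberg inequalities.

\begin{Theo}[\cite{Nir}] \label{GN}
Let $0 \leq j \leq k$ be integers with $k \geq 1$, let $2 \leq r \leq \infty$, and let $v \in H^k \cap L^r$. Then
\[ \norm{\nabla^j v}_{L^{r_j}} \lesssim \norm{v}_{L^r}^{1-\frac{j}{k}} \norm{\nabla^k v}_{L^2}^{\frac{j}{k}}, \qquad \text{where} \quad \frac{1}{r_j} = \left( 1 - \frac{j}{k} \right) \frac1r + \frac{j}{2k}. \]
\end{Theo}

\begin{Lem} \label{lem-prod}
For $v \in H^3$ and every multi-index $\gamma$ with $|\gamma| \leq 3$,
\begin{align}
\norm{v^3}_{W^{3,6/5}} + \norm{v^3}_{H^3} &\lesssim \norm{v}_Y^2 \norm{v}_{H^3}, \label{prod} \\
\norm{\partial^\gamma (v^2 \partial_x v) - v^2 \partial_x \partial^\gamma v}_{L^2} &\lesssim \norm{v}_Y^2 \norm{v}_{H^3}. \label{comm}
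\end{align}
\end{Lem}

\begin{proof}
A derivative of order $k \leq 3$ of $v^3$ is a sum of products of three derivatives of $v$, of orders $j_1 + j_2 + j_3 = k$. By H\"older's inequality and theorem \ref{GN} (H\"older's inequality alone if $k = 0$), each product is bounded in $L^m$ by $C \norm{v}_{L^r}^2 \norm{\nabla^k v}_{L^2}$, where $\frac1m = \frac2r + \frac12$. The choices $r = 6$ and $r = \infty$ give \eqref{prod}.

The expression in \eqref{comm} is a sum of products of three derivatives of $v$, each of order at most $3$, and of total order at most $4$. If two factors have order at most $1$, we put them in $L^\infty$ and the third one in $L^2$. Otherwise the orders are $0, 2, 2$, and theorem \ref{GN} applied to $\nabla v$ yields
\[ \norm{v}_{L^\infty} \norm{\nabla^2 v}_{L^4}^2 \lesssim \norm{v}_{L^\infty} \norm{\nabla v}_{L^\infty} \norm{\nabla^3 v}_{L^2}. \qedhere \]
\end{proof}

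\section{A priori estimate} \label{sec-apriori}

\subsection{Statement of the a priori estimate}

From now on $a \in \left( \frac12, \frac59 \right)$ is fixed, constants may depend on $a$ but not on $T$, and $\varepsilon$ is the size of $u_0$ as defined in theorem \ref{main}. For a solution $u \in C([0,T]; H^3)$ of \eqref{mZK}, let
\[ \norm{u}_{X,T} = \sup_{0 \leq t \leq T} \Big( \norm{u(t)}_{H^3} + (1+t)^a \norm{u(t)}_Y \Big). \]
By \eqref{sobolev}, this quantity is finite and continuous in $T$.

\begin{Prop} \label{prop-apriori}
There is a constant $C_0 \geq 1$ such that every such solution satisfies
\[ \norm{u}_{X,T} \leq C_0 \left( \varepsilon + \norm{u}_{X,T}^2 + \norm{u}_{X,T}^3 \right). \]
\end{Prop}

\subsection{Preliminary estimate}

The next lemma is the only place where the localization of $u_0$ is used.

\begin{Lem} \label{lem-free}
For all $t \geq 0$, we have $\norm{S(t) u_0}_Y \lesssim \varepsilon (1+t)^{-a}$.
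\end{Lem}

\begin{proof}
For $t \leq 1$ this follows from \eqref{sobolev}, so let $t \geq 1$. Define $q \in (60,\infty)$ by $a = \frac59 - \frac{10}{3q}$, and let $p \in (1,2)$ be the conjugate exponent. Since $\frac{2p}{2-p} > 2$, H\"older's inequality gives
\begin{equation} \label{weight}
\norm{u_0}_{L^p} \leq \norm{(1+|z|)^{-1}}_{L^{\frac{2p}{2-p}}} \norm{(1+|z|) u_0}_{L^2} \lesssim \varepsilon.
\end{equation}
By Young's inequality and \eqref{Lr}, with $\frac1r = \frac16 + \frac1q < \frac14$,
\[ \norm{S(t) u_0}_{L^6} \leq \norm{K_t}_{L^r} \norm{u_0}_{L^p} \lesssim \varepsilon t^{-\frac59 + \frac{2}{3q}} \leq \varepsilon t^{-a}. \]

For the gradient we cut at the frequency $R = t^{5/9}$. Choose $\phi$ with $\widehat\phi \in C_c^\infty$ equal to $1$ on the unit disc, and set $\phi_R(z) = R^2 \phi(Rz)$ and $M = S(t) \nabla \phi_R$. Then $M * u_0 = \phi_R * \nabla S(t) u_0$, so by the Cauchy-Schwarz inequality
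\[ \norm{\nabla S(t) u_0 - M * u_0}_{L^\infty} \lesssim \int_{|\zeta| \geq R} |\zeta| \, |\widehat{u_0}(\zeta)| \, d\zeta \lesssim R^{-1} \norm{u_0}_{H^3} \leq \varepsilon t^{-\frac59}. \]
As $\nabla \phi_R$ has integral zero, \eqref{holder} implies
\[ |M(z)| = \left| \int \big( K_t(z-z') - K_t(z) \big) \nabla \phi_R(z') \, dz' \right| \lesssim t^{-\frac56} R^{\frac12} = t^{-\frac59}. \]
Also $\norm{M}_{L^2} = \norm{\nabla \phi_R}_{L^2} \lesssim R^2 = t^{10/9}$. Therefore
\[ \norm{M}_{L^q} \leq \norm{M}_{L^\infty}^{1-\frac2q} \norm{M}_{L^2}^{\frac2q} \lesssim t^{-\frac59 + \frac{10}{3q}} = t^{-a}, \]
and $\norm{M * u_0}_{L^\infty} \leq \norm{M}_{L^q} \norm{u_0}_{L^p} \lesssim \varepsilon t^{-a}$.
\end{proof}

\subsection{Proof of theorem \ref{main}}

We assume proposition \ref{prop-apriori} for the moment. We use the standard local theory in the following form (see \cite{LP}, or \cite[Theorem 1.1]{FLP}): each $u_0 \in H^3$ generates a solution in $C([0,T]; H^3)$, with $T > 0$ depending only on a bound for $\norm{u_0}_{H^3}$. Uniqueness in this class follows from Gronwall's lemma in $L^2$, because the difference $w$ of two solutions satisfies $\partial_t w + \partial_x (\Delta w + b w) = 0$ with $b$ Lipschitz in space. So there is a maximal solution $u \in C([0,T^*); H^3)$, and $T^* = \infty$ if $\norm{u(t)}_{H^3}$ stays bounded.

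\begin{proof}[Proof of theorem \ref{main}]
By \eqref{sobolev} we may enlarge $C_0$ so that $\norm{u}_{X,0} \leq C_0 \varepsilon$. Let $0 < \varepsilon \leq \varepsilon_0 := (18 C_0^2)^{-1}$. If $T < T^*$ and $\norm{u}_{X,T} \leq 3 C_0 \varepsilon$, then $\norm{u}_{X,T} \leq 1$ and proposition \ref{prop-apriori} gives
\[ \norm{u}_{X,T} \leq C_0 \left( \varepsilon + 18 C_0^2 \varepsilon^2 \right) \leq 2 C_0 \varepsilon. \]
By continuity, $\norm{u}_{X,T} \leq 2 C_0 \varepsilon$ for every $T < T^*$. Hence $T^* = \infty$, and the stated bounds on $u$ hold.

The profile solves $\partial_t f = -\frac13 S(-t) \partial_x (u^3)$, so by \eqref{prod},
\[ \norm{\partial_t f(t)}_{H^2} \lesssim \norm{u(t)^3}_{H^3} \lesssim \varepsilon^3 (1+t)^{-2a}. \]
Since $2a > 1$, the right-hand side is integrable. Thus $f(t)$ converges in $H^2$, at the stated rate.
\end{proof}

Proposition \ref{prop-apriori} is the sum of propositions \ref{prop-energy} and \ref{prop-decay} below. In both, $u \in C([0,T]; H^3)$ solves \eqref{mZK}.

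\section{Energy estimate} \label{sec-energy}

\begin{Prop} \label{prop-energy}
For $0 \leq t \leq T$, we have $\norm{u(t)}_{H^3} \lesssim \varepsilon + \norm{u}_{X,T}^2$.
\end{Prop}

\begin{proof}
Let $|\gamma| \leq 3$ and $v = \partial^\gamma u$. By \eqref{comm},
\[ \partial_t v + \partial_x \Delta v + u^2 \partial_x v = F, \qquad \norm{F}_{L^2} \lesssim \norm{u}_Y^2 \norm{u}_{H^3}. \]
We multiply by $v$ and integrate by parts:
\[ \frac{d}{dt} \norm{v}_{L^2}^2 = \int \partial_x (u^2) \, v^2 \, dz + 2 \int F v \, dz \lesssim \norm{u}_Y^2 \norm{u}_{H^3}^2 \leq (1+t)^{-2a} \norm{u}_{X,T}^4. \]
Integrating in time and summing over $\gamma$, we obtain $\norm{u(t)}_{H^3}^2 \lesssim \varepsilon^2 + \norm{u}_{X,T}^4$, as $2a > 1$.

To justify this computation at the regularity $H^3$, apply it to $J_\delta v$, where $J_\delta$ is a standard mollifier, and let $\delta \to 0$ in the integrated inequality. This only replaces $F$ by $J_\delta F - [J_\delta, u^2] \partial_x v$, which obeys the same bound by Friedrichs' lemma \cite{Fri}: $\norm{[J_\delta, b] \partial_x v}_{L^2} \lesssim \norm{\nabla b}_{L^\infty} \norm{v}_{L^2}$, uniformly in $\delta$.
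\end{proof}

\section{Decay estimate} \label{sec-decay}

\begin{Prop} \label{prop-decay}
For $0 \leq t \leq T$, we have $(1+t)^a \norm{u(t)}_Y \lesssim \varepsilon + \norm{u}_{X,T}^3$.
\end{Prop}

\begin{proof}
Duhamel's formula reads
\[ u(t) = S(t) u_0 - \frac13 \int_0^t \partial_x S(t-s) \big( u(s)^3 \big) \, ds, \]
and the first term is handled by lemma \ref{lem-free}. For the second one, we apply lemma \ref{lem-smooth} to the derivatives of $u^3$ of order at most $2$, and then \eqref{prod}:
\[ \norm{\partial_x S(t-s) \big( u(s)^3 \big)}_{W^{2,6}} \lesssim (t-s)^{-\frac59} \norm{u(s)^3}_{W^{3,6/5}} \lesssim (t-s)^{-\frac59} (1+s)^{-2a} \norm{u}_{X,T}^3. \]
Since the $W^{2,6}$ norm controls the $Y$ norm and $a < \frac59$, it suffices to check that
\[ \int_0^t (t-s)^{-\frac59} (1+s)^{-2a} \, ds \lesssim (1+t)^{-\frac59}. \]
This is clear for $t \leq 1$. For $t \geq 1$, the interval $[0,t/2]$ contributes $O(t^{-5/9})$ and the interval $[t/2,t]$ contributes $O(t^{4/9-2a}) = O(t^{-5/9})$, both because $2a > 1$.
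\end{proof}

Proposition \ref{prop-apriori}, and with it theorem \ref{main}, is now proved.

\begin{thebibliography}{99}

\bibitem{Anj} P. Anjolras, Scattering of the 2D modified Zakharov-Kuznetsov equation, arXiv preprint (June 2025).

\bibitem{BL} H. A. Biagioni and F. Linares, Well-posedness results for the modified Zakharov-Kuznetsov equation, {\it Progr. Nonlinear Differential Equations Appl.}, 54, Birkh\"auser, Basel (2003), pp.~181--189.

\bibitem{CW} F. M. Christ and M. I. Weinstein, Dispersion of small amplitude solutions of the generalized Korteweg-de Vries equation, {\it J. Funct. Anal.}, 100 (1991), pp.~87--109.

\bibitem{CK} S. Correia and S. Kinoshita, Global well-posedness and scattering for the 2D modified Zakharov-Kuznetsov equation, {\it arXiv:2507.23397}.

\bibitem{FLP} L. G. Farah, F. Linares and A. Pastor, A note on the 2D generalized Zakharov-Kuznetsov equation: local, global, and scattering results, {\it J. Differential Equations}, 253 (2012), pp.~2558--2571.

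\bibitem{Fri} K. O. Friedrichs, The identity of weak and strong extensions of differential operators, {\it Trans. Amer. Math. Soc.}, 55 (1944), pp.~132--151.

\bibitem{GH} A. Gr\"unrock and S. Herr, The Fourier restriction norm method for the Zakharov-Kuznetsov equation, {\it Discrete Contin. Dyn. Syst.}, 34 (2014), pp.~2061--2068.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, Oscillatory integrals and regularity of dispersive equations, {\it Indiana Univ. Math. J.}, 40 (1991), pp.~33--69.

\bibitem{Kin} S. Kinoshita, Well-posedness for the Cauchy problem of the modified Zakharov-Kuznetsov equation, {\it Funkcial. Ekvac.}, 65 (2022), pp.~139--158.

\bibitem{KP} S. Klainerman and G. Ponce, Global, small amplitude solutions to nonlinear evolution equations, {\it Comm. Pure Appl. Math.}, 36 (1983), pp.~133--141.

\bibitem{LP} F. Linares and A. Pastor, Well-posedness for the two-dimensional modified Zakharov-Kuznetsov equation, {\it SIAM J. Math. Anal.}, 41 (2009), pp.~1323--1339.

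\bibitem{Nir} L. Nirenberg, On elliptic partial differential equations, {\it Ann. Scuola Norm. Sup. Pisa (3)}, 13 (1959), pp.~115--162.

\bibitem{NIST} F. W. J. Olver, D. W. Lozier, R. F. Boisvert and C. W. Clark (eds.), {\it NIST Handbook of Mathematical Functions}, Cambridge University Press (2010).

\bibitem{PV} G. Ponce and L. Vega, Nonlinear small data scattering for the generalized Korteweg-de Vries equation, {\it J. Funct. Anal.}, 90 (1990), pp.~445--457.

\bibitem{RV} F. Ribaud and S. Vento, A note on the Cauchy problem for the 2D generalized Zakharov-Kuznetsov equations, {\it C. R. Math. Acad. Sci. Paris}, 350 (2012), pp.~499--503.

\bibitem{Sha} J. Shatah, Global existence of small solutions to nonlinear evolution equations, {\it J. Differential Equations}, 46 (1982), pp.~409--425.

\bibitem{Str} W. A. Strauss, Nonlinear scattering theory at low energy, {\it J. Funct. Anal.}, 41 (1981), pp.~110--133.

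\bibitem{ZK} V. E. Zakharov and E. A. Kuznetsov, Three-dimensional solitons, {\it Sov. Phys. JETP}, 39 (1974), pp.~285--286.

\end{thebibliography}

\end{document}
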